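\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\title{The critical point of the planar random-cluster model\\ with correlated disorder: an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random-cluster model with $q\ge1$ on $\Z^2$ when the edge weights are bounded functions of a stationary Gaussian field with covariance dominated by $\kappa(r)$ at distance $r$. If $\int^\infty \sqrt{\kappa(r)/\log r}\;dr/r$ converges and the disorder is self-dual in law, then the self-dual point is critical and connection probabilities decay exponentially below it. If the integral diverges, sharpness can fail. The positive result requires neither lattice symmetries nor positive correlations of the disorder, and extends as a duality relation to all doubly periodic planar graphs.
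\end{abstract}

\section{Introduction}

For $q\ge1$, the random-cluster model on $\Z^2$ has critical point $\sqrt q/(1+\sqrt q)$, and its two-point function decays exponentially below that point. This was proved in \cite{BD} and again in \cite{DRT16}. The decision-tree method of \cite{DRT19} extends it to periodic weights. Here we ask how strongly correlated a random perturbation of the weights can be before the theorem breaks down. For Gaussian disorder we find the exact answer.

Let $G$ be a connected, locally finite graph drawn in the plane, invariant under a lattice $\LL$ of translations with finitely many orbits of edges. Let $G^*$ be its dual. We locate an edge $e$ at the point where it crosses its dual edge $e^*$. Given real numbers $y=(y_e)$, a finite set of edges $\Lambda$ and $i\in\{0,1\}$, set
\[
\phi^i_{\Lambda,y}(\omega)\ \propto\ q^{k_i(\omega)}\prod_{e\in\Lambda}\big(\sqrt q\,e^{y_e}\big)^{\omega_e},\qquad \omega\in\{0,1\}^\Lambda,
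\]
where $k_i$ counts the clusters touching $\Lambda$ when all other edges are in state $i$. We take $y_e=t+h_e$, where $t\in\R$ is a parameter and $h$ is random, and write $\phi^i_{\Lambda,t}$. The free and wired infinite-volume limits are $\phi^0_t$ and $\phi^1_t$. When $h=0$ this is the usual model with $p/(1-p)=\sqrt q\,e^t$, so that $t=0$ means $p=\sqrt q/(1+\sqrt q)$.

Let $\kappa:[0,\infty)\to(0,\infty)$ be non-increasing. We call $h$ a \emph{$\kappa$-environment} if $h_e=F_e(g_e)$, where
\begin{itemize}
\item $g$ is a centred Gaussian field with $\LL$-invariant law and $|\Cov(g_e,g_f)|\le\kappa(|e-f|)$;
\item the functions $F_e$ are bounded and depend periodically on $e$;
\item either all $F_e$ are uniformly continuous, or all are monotone and each $g_e$ has positive conditional variance given the other coordinates.
\end{itemize}
The last option allows two-valued weights. The dual of the model $(G,h)$ at $t$ is the model $(G^*,-h)$ at $-t$, with free and wired conditions exchanged. The environment is \emph{self-dual} if an isometry maps $G$ to $G^*$ and the law of $h$ to that of $-h$. On $\Z^2$, this holds whenever $F_e=F$ is odd and $g$ is a stationary field on $\R^2$ read at the midpoints of the edges. Our condition on $\kappa$ is
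\begin{equation}\label{test}\tag{$\mathcal I$}
\int_2^\infty\sqrt{\frac{\kappa(r)}{\log r}}\ \frac{dr}{r}<\infty .
\end{equation}

\begin{theorem}\label{thm:1}
Let $G=\Z^2$ and $q\ge1$.
\begin{enumerate}
\item[(i)] Assume \eqref{test}, and let $h$ be a self-dual $\kappa$-environment. Then the critical point is $t=0$. For $t>0$, almost surely $\phi^0_t[0\leftrightarrow\infty]>0$. For $t<0$, there is a deterministic $c>0$ such that almost surely
\[
\phi^1_t[0\leftrightarrow x]\le e^{-c|x|}\qquad\text{for all but finitely many }x .
\]
Moreover, the mean of the left-hand side decays faster than any power of $|x|$.
\item[(ii)] Assume that \eqref{test} fails, and let $M>0$. There is a self-dual $\kappa$-environment such that for every $t\in(-M,0)$, almost surely,
\[
\phi^1_t[0\leftrightarrow\infty]=0\qquad\text{and}\qquad\limsup_{n\to\infty}\tfrac1n\log\phi^0_t[0\leftrightarrow(n,0)]=0 .
\]
It can be chosen positively correlated and invariant under all symmetries of $\Z^2$.
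\end{enumerate}
\end{theorem}

The case $h=0$ of (i) is the theorem of \cite{BD,DRT16}. Condition \eqref{test} holds for every power law $r^{-\alpha}$ and for $(\log r)^{-1-\eps}$. It fails for $(\log r)^{-1}$.

Kinzel and Domany \cite{KD} located the transition of the random-bond Potts model by duality, assuming that it is unique. For independent self-dual couplings, Chayes and Shtengel \cite{CS}, building on \cite{AW}, proved that the self-dual point has zero magnetization and infinite susceptibility. Correlated disorder is expected to produce new universality classes \cite{WH}; see \cite{RCP} for recent numerical work on the Potts model. The closest rigorous work on correlated fields is that of Muirhead, Rivera and Vanneuville \cite{MRV} on Gaussian level sets. They find the critical level under a milder decay condition than \eqref{test}, but they assume isotropy and do not obtain exponential decay. They also ask whether symmetry assumptions can be removed.

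We deduce (i) from a statement that involves no self-duality. Write $\bP,\bE$ for the law of the environment, and $\PP^i_t=\bE\,\phi^i_t$. Let $B$ be the closed unit disc. Let $\cD(n,m)$ be the event that some open path in $mB$ has diameter at least $n$. We say that $(\cE_t)$ holds if there is $\mu>0$ such that, for every $K$ and all large $n$,
\begin{equation}\tag{$\cE_t$}
\bP\Big[\phi^1_t[\cD(n,Kn)]>e^{-\mu n}\Big]\le n^{-K}.
\end{equation}
Let $t_c$ be the supremum of such $t$, and let $t_c^*$ be the same quantity for $(G^*,-h)$.

\begin{theorem}\label{thm:2}
Let $q\ge1$ and assume \eqref{test}. For every $G$ as above and every $\kappa$-environment, $t_c+t_c^*=0$. For $t>t_c$, there is $\PP^0_t$-almost surely an infinite cluster.
\end{theorem}

The proof rests on three propositions. \textbf{In them we assume that the $F_e$ are smooth with bounded derivative}; Section~\ref{sec:thm} removes this assumption. We rescale the plane so that all faces of $G$ and $G^*$ have diameter at most $1$ and $\LL+B=\R^2$. A \emph{frame} is a compact convex set $E=-E$ containing $B$. Its area is $|E|$, and \emph{$E$-diameter} refers to the norm with unit ball $E$. For an event $A$ and a frame $P$, let $A^P$ be the union of the translates $\tau_xA$ over $x\in P\cap\LL$.

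\begin{proposition}[Sharp threshold up to translations]\label{p:st}
Assume $\kappa(r)=O(1/\log r)$, and let $I$ be a compact interval. There is $c>0$ such that for every frame $P$ of large enough area, every increasing event $A$ depending on finitely many edges, and all $t<t'$ in $I$,
\[
\PP^1_t[A]\,\big(1-\PP^1_{t'}[A^P]\big)\le2\exp\big(-c\,(t'-t)\sqrt{\log|P|}\big).
\]
\end{proposition}

Condition \eqref{test} implies $\kappa(r)=O(1/\log r)$, as one sees by integrating over $[\sqrt r,r]$. The other two propositions concern the property
\begin{equation}\tag{$\cA_t$}
\liminf_{|E|\to\infty}\ \PP^1_t\big[\text{some open path in }(\log|E|)^4E\text{ has $E$-diameter}\ge1\big]>0 .
\end{equation}
The limit runs over frames of all shapes. This is what replaces symmetry.

\begin{proposition}[Finite-size criterion]\label{p:crit}
Assume \eqref{test}. If $(\cA_t)$ fails, then $(\cE_s)$ holds for every $s<t$.
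\end{proposition}

This is the only step that needs the full strength of \eqref{test}.

\begin{proposition}[Non-coexistence of long paths]\label{p:geo}
Assume $\kappa(r)=O(1/\log r)$. If $(G,h)$ satisfies $(\cA_{t_1})$ and $(G^*,-h)$ satisfies $(\cA_{t_2})$, then $t_1+t_2\ge0$.
\end{proposition}

Proposition~\ref{p:geo} plays the role of the Russo--Seymour--Welsh theory. If it were false, open paths would have to fill their convex hulls at all scales. Each of them would then use a positive fraction of the edges, and there are too many disjoint paths for this.

\paragraph{Notation and standard facts.}
Paths are continuous curves along edges and may start or end inside an edge. A region of the plane is identified with the set of edges it contains. The parameter $t$ always ranges over a compact set, and $c,C$ are positive constants that may change from line to line.

For fixed $h$ we use the FKG inequality, the domain Markov property, and monotonicity in the weights and boundary conditions \cite[Chapters 3 and 4]{Gr}. Since $h$ is bounded, the conditional probability that an edge is open lies in $[c,1-c]$. In finite volume, $\frac{d}{dt}\phi[A]=\sum_e\Cov_\phi(\mathbf 1_A,\omega_e)$.

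For increasing $A$ depending on finitely many edges, let $H_A$ be the least number of edges that must be opened to realize $A$. The function $H_A+\sum_e\omega_e$ is increasing, so FKG gives $\frac d{dt}\log\phi[A]\ge\phi[H_A]$, as in \cite{GP}. Hence
\begin{equation}\label{ham}
\phi^i_{t-\delta}[A]\le\exp\big(-\delta\,\phi^i_t[H_A]\big).
\end{equation}
Finally, $\PP^0_t=\PP^1_t$ for almost every $t$. Indeed, $\sum_{e\in\Lambda}(\phi^1_{\Lambda,t}-\phi^0_{\Lambda,t})[\omega_e]$ is the derivative of the logarithm of the ratio of the two partition functions. Its integral in $t$ is therefore at most $C|\partial\Lambda|$, and it suffices to take expectations and divide by $|\Lambda|$.

\paragraph{Organization.}
Sections 2, 3 and 4 prove the three propositions. Section~\ref{sec:thm} deduces Theorem~\ref{thm:2} and Theorem~\ref{thm:1}(i), and Section~\ref{sec:ex} constructs the environment of Theorem~\ref{thm:1}(ii). The sources of the arguments are given in the closing comments of the sections.

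\section{Proof of Proposition~\ref{p:st}}

We first replace $A$ by an event with small influences. By Minkowski's theorem, there are $u\in\LL\setminus\{0\}$ and an integer $m\ge c\sqrt{|P|}$ with $mu\in P$. For $0\le k\le m$, put $A_k=\bigcup_{|i|\le k}\tau_{iu}A$. Then $A\subset A_k\subset A^P$.

\begin{lemma}\label{l:deloc}
There is $k$ such that, for every large enough box $\Lambda$ and every $e\in\Lambda$,
\[
J_\Lambda(e):=\int_I\bE\,\Cov_{\phi^1_{\Lambda,t}}(\mathbf 1_{A_k},\omega_e)\,dt\le Cm^{-1/2}.
\]
\end{lemma}

\begin{proof}
The events $A_k$ increase with $k$, so some $1\le k<m$ satisfies $\int_I\PP^1_t[A_{k+1}\setminus A_{k-1}]\,dt\le C/m$. Define $J(e)$ like $J_\Lambda(e)$, but with $\phi^1_t$. Both $A_k$ and $\tau_uA_k$ lie between $A_{k-1}$ and $A_{k+1}$, so stationarity gives $|J(e+u)-J(e)|\le C/m$. Moreover $J\ge0$, and $\sum_eJ(e)\le1$ by the derivative formula and Fatou's lemma. These facts force $\sup_eJ(e)\le Cm^{-1/2}$.

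For each fixed $e$ we have $J_\Lambda(e)\to J(e)$. If $A_k$ depends only on $\Lambda'\subset\Lambda$ and $e\notin\Lambda'$, the covariance in $J_\Lambda(e)$ is at most $\phi^1_{\Lambda',t}[A_k]-\phi^1_t[A_k]$. Choose $\Lambda'$ so that the mean of this bound has integral at most $m^{-1/2}$, and then take $\Lambda$ large.
\end{proof}

Fix such $k$ and $\Lambda$, and write $\pi_s=\bE\,\phi^1_{\Lambda,s}[A_k]$.

\begin{lemma}\label{l:var}
If $s<s+\Delta$ belong to $I$, then $\Delta^2\,\pi_s(1-\pi_{s+\Delta})\le C\,(\pi_{s+\Delta}-\pi_s)/\log m$.
\end{lemma}

Let us first finish the proof of the proposition. Take $\Delta^2=C/\log m$. The lemma then reads $\pi_{s+\Delta}(1-\pi_s)\ge2\pi_s(1-\pi_{s+\Delta})$, so the odds of $A_k$ at least double at each step $\Delta$. Thus $\pi_t(1-\pi_{t'})\le2^{-\lfloor(t'-t)/\Delta\rfloor}$, and we conclude by letting $\Lambda$ exhaust $G$.

\begin{proof}[Proof of Lemma~\ref{l:var}]
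We encode the configuration by Gaussian variables. Order the edges of $\Lambda$. Under $\phi^1_{\Lambda,y}$, the logarithm of the odds that $e$ is open, given the earlier edges, is $y_e+W_e(\omega_{<e},y)$. Here
\[
e^{W_e}=q^{-1/2}+(q^{1/2}-q^{-1/2})\,\phi^1_{\Lambda,y}[\text{the ends of $e$ are connected}\mid\omega_{<e},\,\omega_e=0].
\]
So $W_e$ is bounded and increasing in both arguments. Define $\Omega(y,y')\in\{0,1\}^\Lambda$ recursively by declaring $e$ open if $y'_e+W_e(\omega_{<e},y)\ge0$. The map $\Omega$ is increasing. If the $\xi_e$ are independent logistic variables, then $\Omega(y,y+\xi)$ has law $\phi^1_{\Lambda,y}$.

Only bounded $y$ occur, so we may truncate $\xi_e$ at a large constant without changing the configuration. We can therefore take $\xi_e=\chi(z_e)$, where $\chi$ is smooth with bounded derivative and the $z_e$ are standard Gaussians, independent of each other and of $g$. In this proof $\bE$ also averages over $z$. With $X=(h,h+\xi)$ and $\mathbf 1=(1,\dots,1)$, the configuration $\Omega(X+t\mathbf 1)$ has law $\bE\phi^1_{\Lambda,t}$. Set
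\[
f(x)=\int_s^{s+\Delta}\mathbf 1_{A_k}\big(\Omega(x+t\mathbf 1)\big)\,dt .
\]
The variable $f(X)$ equals $\Delta$ with probability at least $\pi_s$, and equals $0$ with probability at least $1-\pi_{s+\Delta}$. Therefore
\begin{equation}\label{varlow}
\Var f(X)\ge\Delta^2\pi_s(1-\pi_{s+\Delta}).
\end{equation}

The function $f$ is increasing, and $f(x+r\mathbf 1)\le f(x)+r$ for $r\ge0$. Let $\tilde f$ be its convolution with a smooth probability density supported in a cube of side $\eps$ around $0$. Let $w_e$ be the sum of the two partial derivatives of $\tilde f$ associated with $e$, evaluated at $X$. Then $w_e\ge0$ and $\sum_ew_e\le1$. The derivatives of $\tilde f(X)$ in $g_e$ and $z_e$ are at most $Cw_e$ in absolute value.

The map $x\mapsto\bE f(X+x)$ is smooth near $0$, because given $g$ each configuration has for probability a product of logistic probabilities. Shifting both coordinates of $e$ amounts to shifting $y_e$. Hence, as $\eps\to0$,
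\[
\bE w_e\longrightarrow\int_s^{s+\Delta}\bE\,\Cov_{\phi^1_{\Lambda,t}}(\mathbf 1_{A_k},\omega_e)\,dt .
\]
These limits are at most $J_\Lambda(e)$, and they sum to $\pi_{s+\Delta}-\pi_s$.

Tile the plane by squares $Q$ of side $r=m^{1/8}$. Put $w_Q=\sum_{e\in Q}w_e$ and $a_Q=\bE w_Q$. For small $\eps$, Lemma~\ref{l:deloc} gives $a_Q\le\sigma:=Cm^{-1/4}$. Let $Y=(g,z)$, and let $Y^\rho=\rho Y+\sqrt{1-\rho^2}\,Y'$ with $Y'$ an independent copy. We use two classical facts (see \cite{Ch}):
\[
\Var\Phi(Y)=\int_0^1\sum_{i,j}\Cov(Y_i,Y_j)\,\bE\big[\partial_i\Phi(Y)\,\partial_j\Phi(Y^\rho)\big]\,d\rho,
\]
and the hypercontractive bound $\bE[U(Y)U'(Y^\rho)]\le\|U\|_{1+\rho}\|U'\|_{1+\rho}$.

Apply the first to $\tilde f(X)$. Pairs of edges in squares that do not touch contribute at most $C\kappa(r)\sum_Qa_Q$. If $Q$ and $Q'$ touch or coincide, the second fact and $0\le w_Q\le1$ give
\[
\bE\big[w_Q(Y)\,w_{Q'}(Y^\rho)\big]\le(a_Qa_{Q'})^{1/(1+\rho)}\le\tfrac12(a_Q+a_{Q'})\,\sigma^{(1-\rho)/2}.
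\]
Summing and integrating, we get
\[
\Var\tilde f(X)\le C\Big(\kappa(r)+\frac1{\log(1/\sigma)}\Big)\sum_Qa_Q\le\frac C{\log m}\sum_Qa_Q .
\]
Let $\eps\to0$ and compare with \eqref{varlow}.
\end{proof}

\noindent\textbf{Remarks and comments.}

\noindent\textbf{1.} Lemma~\ref{l:deloc} adapts the averaging over nested events introduced in \cite{DRT16}.

\noindent\textbf{2.} The variance estimate is Chatterjee's superconcentration argument \cite{Ch}. It was brought to percolation in \cite{MRV}, as was the idea of using sharp thresholds in place of the FKG inequality.

\section{Proof of Proposition~\ref{p:crit}}

The hypothesis concerns the infinite-volume measure, whereas renormalization needs an estimate in a wired box. The first lemma provides one, for each fixed environment. Given a frame $E$, let $R=(\log|E|)^3$ and $D=RE$. Let $\mathrm{Bad}(x)$ be the event that some open path in $x+3D$ has $D$-diameter at least $1/2$.

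\begin{lemma}\label{l:bc}
Let $\delta,\eps>0$, and let $|E|$ be large enough. For every $x\in\R^2$, if
\[
\phi^0_t[\text{some open path in $x+5D$ has $E$-diameter}\ge1]\le\tfrac12,
\]
then $\phi^1_{x+5D,\,t-\delta}[\mathrm{Bad}(x)]\le\eps$.
\end{lemma}

\begin{proof}
Let $N=C|D|$ exceed the number of edges in $x+5D$, and let $k=\lceil\log_2N\rceil$. Put $D_i=x+(3+\frac i{2k})D$. Let $A_0=\mathrm{Bad}(x)$. For $1\le i\le k$, let $A_i$ be the event that $2^i$ edge-disjoint open paths join vertices of $D_{2i-1}$ to vertices outside $D_{2i}$. Then $A_k$ is empty, and $A_i$ depends only on the edges in $D_{2i+1}$.

Suppose that no open path in $x+5D$ has $E$-diameter at least $1$. Then every path of $G$ in this set with $E$-diameter at least $R/(2k)$ uses at least $R/(5k)$ closed edges. Thus $H_{A_i}\ge2^iR/(5k)$ in that case, and \eqref{ham} gives
\begin{equation}\label{free}
\phi^0_{t-\delta}[A_i]\le\exp\big(-\delta2^iR/(10k)\big).
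\end{equation}

If $A_{i+1}$ fails, Menger's theorem yields a set $S$ of fewer than $2^{i+1}$ edges whose removal disconnects $D_{2i+1}$ from the complement of $D_{2i+2}$. Fix such a set $S$. Let $W$ be the set of vertices connected to the complement of $D_{2i+2}$ in $\omega\setminus S$. Condition on $W$ and on the edges with an endpoint in $W$, in the case where $W$ misses $D_{2i+1}$.

Every open edge leaving $W$ belongs to $S$. The remaining edges thus have a random-cluster law in which at most $|S|$ vertices take part in the wiring. So the conditional probability of $A_i$ is at most $q^{|S|}\phi^0_{t-\delta}[A_i]$. Summing over $S$ and using \eqref{free}, we obtain
\[
\phi^1_{x+5D,t-\delta}[A_0]\le\sum_{i<k}\phi^1_{x+5D,t-\delta}[A_i\setminus A_{i+1}]\le\sum_{i\ge0}\Big((qN)^2e^{-\delta R/(10k)}\Big)^{2^i}.
\]
This tends to $0$, since $k$ and $\log N$ are of order $\log|E|$.
\end{proof}

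The next lemma decouples the environment.

\begin{lemma}\label{l:kah}
Let $S_1,\dots,S_n$ be disjoint finite sets of edges. Let $U_i$ be a bounded function of $g|_{S_i}$ that is $b$-Lipschitz for the supremum norm. Then
\[
\bE\prod_ie^{U_i}\le\exp\Big(\frac{b^2}2\sum_{i\ne j}\kappa\big(\mathrm{dist}(S_i,S_j)\big)\Big)\prod_i\bE\,e^{U_i}.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $U_i$ is smooth, with $\|\nabla U_i\|_1\le b$. Let $g'$ be independent of $g$, with independent restrictions to the $S_i$, each distributed as $g|_{S_i}$. Put $g^\rho=\sqrt\rho\,g+\sqrt{1-\rho}\,g'$ and $\Phi=\prod_ie^{U_i}$. Gaussian integration by parts gives
\[
\frac d{d\rho}\bE\,\Phi(g^\rho)=\frac12\sum_{i\ne j}\ \sum_{e\in S_i,\,f\in S_j}\Cov(g_e,g_f)\,\bE\big[(\partial_eU_i\,\partial_fU_j\,\Phi)(g^\rho)\big].
\]
This is at most $\frac{b^2}2\sum_{i\ne j}\kappa(\mathrm{dist}(S_i,S_j))\,\bE\,\Phi(g^\rho)$. Integrate from $0$ to $1$.
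\end{proof}

\paragraph{Choice of scales.}
Let $\psi(u)=\sqrt{\kappa(e^u)/u}$. This function is decreasing, and \eqref{test} says that $\sum_{u\ge1}\psi(u)<\infty$. Let $u_j$ be the least integer $u\ge1$ with $\psi(u)\le2^{-j}$. Then
\[
\sum_j2^{-j}(u_j-1)\le2\sum_u\psi(u)<\infty\qquad\text{and}\qquad2^j\kappa(e^{u_j})\le2^{-j}u_j .
\]
Set $\ell_j=100\cdot2^j3^{u_j}$, $L_0=1$ and $L_j=\ell_jL_{j-1}$. We get
\begin{equation}\label{scales}
\sum_j2^{-j}\log\ell_j<\infty,\qquad\sum_j2^j\kappa(L_j)<\infty .
\end{equation}
In particular, $\log L_j=o(2^j)$ and $\Gamma:=\prod_{j\ge1}(7\ell_j)^{4\cdot2^{-j}}$ is finite.

Fix $\delta>0$ and $\eps=1/(6e\Gamma)$. As $(\cA_t)$ fails, there are frames $E$ of arbitrarily large area for which the probability in $(\cA_t)$ is at most $\eps$. Fix one with $|E|$ large. Unless stated otherwise, distances below are measured in the norm of $D$.

Choose a maximal $L_j$-separated subset of $\R^2$, and call its points \emph{$j$-sites}. A $0$-site $x$ is \emph{bad} if $\mathrm{Bad}(x)$ occurs. For $j\ge1$, a $j$-site is \emph{bad} if, within distance $3L_j$ of it, there are two bad $(j-1)$-sites at distance at least $20L_{j-1}$ from each other. Other sites are \emph{good}.

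\begin{lemma}\label{l:bad}
Each $j$-site is bad with $\PP^1_{t-2\delta}$-probability at most $e^{-2^j}$.
\end{lemma}

\begin{proof}
Let $\pi_x(s)=\phi^1_{x+5D,s}[\mathrm{Bad}(x)]$. The set $x+5D$ lies in an $\LL$-translate of $(\log|E|)^4E$. By Markov's inequality and Lemma~\ref{l:bc}, $\pi_x(t-\delta)\le\eps$ with $\bP$-probability at least $1-2\eps$. Let $Y_x$ be the proportion of $s\in[t-2\delta,t-\delta]$ for which $\pi_x(s)\le\eps$. Then
\[
\pi_x(t-2\delta)\le\eps^{Y_x}\qquad\text{and}\qquad\bE\,\eps^{Y_x}\le3\eps .
\]
By monotonicity in the weights, $Y_x$ is a $(1/\delta)$-Lipschitz function of $h|_{x+5D}$ for the supremum norm. So $Y_x\log\eps$ is $b$-Lipschitz in $g$, with $b$ independent of $E$.

A bad $j$-site is the root of a binary tree of bad sites, whose $2^j$ leaves are $0$-sites. An $i$-site has at most $(7\ell_i)^4$ possible pairs of children, so there are at most $\Gamma^{2^j}$ trees. The boxes $x+5D$ of the leaves below an $i$-site lie within distance $9L_i$ of it. Hence two leaves whose branches separate at level $i+1$ have boxes at distance at least $L_i$, and so at Euclidean distance at least $RL_i$. Each leaf is in this relation with $2^i$ others.

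Given $h$, the probability that all leaves of a fixed tree are bad is at most $\prod_x\pi_x(t-2\delta)$, by comparison with wired boundary conditions. By Lemma~\ref{l:kah}, the mean of this product is at most
\[
\Big(3\eps\,\exp\Big(\frac{b^2}2\sum_{i\ge0}2^i\kappa(RL_i)\Big)\Big)^{2^j}.
\]
The sum tends to $0$ as $R\to\infty$, by \eqref{scales} and dominated convergence. For large $|E|$, the total is at most $(6\eps\Gamma)^{2^j}=e^{-2^j}$.
\end{proof}

\begin{lemma}\label{l:fpp}
Let $z$ be within distance $L_j$ of a good $j$-site. Every self-avoiding path of $G$ that starts at $z$ and reaches distance $L_j$ from $z$ contains at least $L_j/2$ entire closed edges.
\end{lemma}

\begin{proof}
We prove by induction the lower bound $\prod_{i=1}^j(\ell_i-22)$, which is at least $L_j/2$. The case $j=0$ follows from the definition of $\mathrm{Bad}(x)$, since edges have diameter at most $1/R$.

For $j\ge1$ and $0\le i\le\ell_j$, let $z_i$ be the first point of the path at distance $iL_{j-1}$ from $z$. Pick a $(j-1)$-site $x_i$ within $L_{j-1}$ of $z_i$. All the $x_i$ are within $3L_j$ of the good $j$-site. If $x_i$ and $x_{i'}$ are both bad, their distance is thus less than $20L_{j-1}$, which forces $|i-i'|<22$. Apply the induction hypothesis to the piece from $z_i$ to $z_{i+1}$ for each $i<\ell_j$ with $x_i$ good.
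\end{proof}

We can now conclude. Let $D\subset\rho B$. Given $K$ and a large $n$, choose $j$ with $L_j\le n/\rho<L_{j+1}$. Suppose that all $j$-sites within $L_j$ of $KnB$ are good. Cutting paths into pieces and applying Lemma~\ref{l:fpp}, we find that $H_{\cD(n,Kn)}\ge n/(4\rho)$.

There are at most $CK^2n^2$ such sites. By Lemma~\ref{l:bad} and Markov's inequality, they are all good with $\phi^1_{t-2\delta}$-probability at least $1/2$, except for a set of environments of probability at most $CK^2n^2e^{-2^j}$. This is smaller than $n^{-K}$ because $\log n=o(2^j)$. For all other environments, \eqref{ham} gives $\phi^1_{t-3\delta}[\cD(n,Kn)]\le e^{-\delta n/(8\rho)}$. So $(\cE_{t-3\delta})$ holds, and $\delta$ was arbitrary. \qed

\medskip\noindent\textbf{Remarks and comments.}

\noindent\textbf{1.} Hamming distances are used in \cite{DRT16} to bootstrap to exponential decay. In Lemma~\ref{l:bc} they serve another purpose, which is to pay for a change of boundary conditions.

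\noindent\textbf{2.} Lemma~\ref{l:kah} is a Gaussian comparison in the manner of Kahane \cite{Ka}. It is close to the sprinkled decoupling inequality of Muirhead \cite{Mu}. Binary trees of bad boxes come from Sznitman \cite{Sz}; see \cite{AP} for their use in first-passage percolation. The two series in \eqref{scales} are the entropy and the correlation cost per leaf, and \eqref{test} lets us make both finite.

\section{Proof of Proposition~\ref{p:geo}}

Assume that $t_1<-t_2$. Choose $t$ and $\delta>0$ such that $[t-2\delta,t+2\delta]\subset[t_1,-t_2]$ and $\PP^0_s=\PP^1_s=:\PP_s$ at the five points $s=t+i\delta$, $|i|\le2$. Only these values of $s$ are used.

Put $\eta(V)=\exp(-a\sqrt{\log V})$. Multiplying $V$ by a constant changes $\eta(V)$ by a factor $1+o(1)$. If $a>0$ is small enough, Proposition~\ref{p:st} shows that for large $V$, every frame $P$ with $|P|\ge V^{1/4}$, and every increasing $A$ depending on finitely many edges,
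\begin{equation}\label{boost}
\PP_s[A]\ge\eta(V)^{10}\quad\Longrightarrow\quad\PP_{s+\delta}[A^P]\ge1-\eta(V)^{10}.
\end{equation}
By duality, the same is true for decreasing events, with $s-\delta$ in place of $s+\delta$. All frames in this section have large area, and all estimates are uniform in their shape.

\begin{lemma}\label{l:half}
Let $E$ be a frame, $\eta=\eta(|E|)$ and $P=\eta E+B$. Let $y\in\R^2$, let $\lambda$ be a linear form, and let $|s-t|\le\delta$. With $\PP_s$-probability at least $1-\eta^{10}$, there is an open path of $E$-diameter $10$ on which $\lambda$ attains its minimum at a point of $y+3P$. The same holds for dual-open paths.
\end{lemma}

\begin{proof}
Apply $(\cA_{t_1})$ to the frame $10E$. With $\PP_{t-2\delta}$-probability at least $c$, there is an open path of $E$-diameter $10$ in $C(\log|E|)^4E$. This region is covered by $\eta^{-3}$ translates of $P$. So for some $y_0$, with probability at least $c\eta^3$, such a path has its $\lambda$-minimum in $y_0+P$. Apply \eqref{boost}, and translate by a vector of $\LL$ lying in $y-y_0+B$. The dual case is identical.
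\end{proof}

Applying the lemma to $KE$, we see that for every fixed $K$ and $|s-t|\le\delta$,
\begin{equation}\label{arms}
\PP_s[\text{an open path joins $6E$ to the complement of }KE]\to1\quad\text{as }|E|\to\infty,
\end{equation}
and likewise for dual-open paths. We draw three consequences.

\begin{lemma}[Many paths]\label{l:many}
Fix $K>7$ and $N$. With $\PP_t$-probability tending to $1$ as $|E|\to\infty$, there are $N$ edge-disjoint open paths from vertices of $7E$ to vertices outside $KE$.
\end{lemma}

\begin{proof}
Let $\mathsf N$ be the maximal number of such paths. In finite volume and for increasing $A$, monotonicity gives $\Cov_\phi(\mathbf 1_A,\omega_e)\ge c\,\phi[e\text{ is open and pivotal for }A]$. On $\{\mathsf N=k\}$ with $k\ge1$, any edge of a minimum cut is open and pivotal for $\{\mathsf N\ge k\}$. So the decreasing functions $f_k(s)=\bE\phi^1_{\Lambda,s}[\mathsf N\le k]$ satisfy $-f_{k-1}'\ge c(f_k-f_{k-1})$.

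Integrating over an interval of length $\delta/N$ gives $f_k(s)\le(1+N/(c\delta))f_{k-1}(s-\delta/N)$. Iterating and letting $\Lambda$ grow, we get $\PP_t[\mathsf N\le N]\le C(N)\,\PP_{t-\delta}[\mathsf N=0]$. The right-hand side tends to $0$ by \eqref{arms}.
\end{proof}

The \emph{oscillation} of a linear form on a path is its maximum minus its minimum.

\begin{lemma}[No thin paths in two directions]\label{l:cross}
Fix $K$, and let $S=\{|\lambda_1|\le1,|\lambda_2|\le1\}$ be a frame. For $i=1,2$, let $X_i$ be the event that on some open path in $KS$ the oscillation of $\lambda_i$ is at least $50$ and that of $\lambda_{3-i}$ is at most $1$. Then $\min_i\PP_t[X_i]\le\eta(|S|)^9$.
\end{lemma}

\begin{proof}
Suppose not, and use $(\lambda_1,\lambda_2)$ as coordinates. On $X_1$, one of a bounded number of translates of $[-24,24]\times[-1,1]$ is crossed horizontally. By \eqref{boost} with $P=S$, and since $\LL+S=\R^2$, any given translate of $[-22,22]\times[-3,3]$ is crossed horizontally with $\PP_{t+\delta}$-probability close to $1$. The same holds with the coordinates exchanged. Four such crossings, of rectangles centred at $(0,\pm10)$ and $(\pm10,0)$, separate $6S$ from the complement of $25S$. This contradicts the dual version of \eqref{arms}.
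\end{proof}

\begin{lemma}[Paths fill their convex hulls]\label{l:fill}
Let the frame $E$ be an ellipse, let $\eta$ and $P$ be as in Lemma~\ref{l:half}, and let $y\in\R^2$. With $\PP_t$-probability at least $1-\eta^2$, every open path $\gamma\subset y+2E$ of $E$-diameter $1$ satisfies $\conv\gamma\subset\gamma+20P$.
\end{lemma}

\begin{proof}
Use linear coordinates in which $E$ is the unit disc. Take an $\eta$-net of points in $y+40E$ and an $\eta$-net of unit linear forms. With probability at least $1-C\eta^7$, the dual-open path of Lemma~\ref{l:half} exists for each point and each form in these nets. We work on this event.

Suppose that $z\in\conv\gamma$ and that $\gamma$ avoids $z+20P$. A continuous determination of the argument of $\gamma-z$ has a range of length at least $\pi$, since otherwise $z$ would lie outside $\conv\gamma$. So for some unit form $\lambda$, a subpath $\gamma'$ of $\gamma$ stays in $H=\{\lambda\ge\lambda(z)\}$ and joins the two rays of $\partial H\setminus\{z\}$. As $\gamma'\subset z+E$, every curve in $H$ from $z$ to the complement of $z+E$ meets $\gamma'$.

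Let $p$ maximize $\lambda$ on $P$, so that $\lambda(p)\ge\eta$. Choose a net point within $\eta$ of $z+15p$, and a net form $\lambda'$ within $\eta$ of $\lambda$. The corresponding dual path $\gamma^*$ has its $\lambda'$-minimum at a point $z'\in z+15p+4P$. On $\gamma^*$ we have
\[
\lambda\ge\lambda(z')-10\eta\ge\lambda(z)+11\lambda(p)-10\eta>\lambda(z).
\]
Follow the segment from $z$ to $z'$, which lies in $H\cap(z+20P)$, and then follow $\gamma^*$ out of $z+E$. This curve stays in $H$ and avoids $\gamma'$, a contradiction.
\end{proof}

Lemma~\ref{l:fill} says little about nearly straight paths. We now find frames in which such paths do not occur.

\begin{lemma}[Adapted frames]\label{l:fat}
There is $c_1>0$ with the following property. For every large $V$, there is a centred ellipse $E_V$ of area $V$, containing $(c\log V)B$, such that for each $y$, with $\PP_t$-probability at least $1-C\eta(V)^2$, every open path $\gamma\subset y+2E_V$ of $E_V$-diameter $1$ has $|\conv\gamma|\ge c_1V$.
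\end{lemma}

\begin{proof}
Let $K=10^5$, $v=V/(\pi K^2)$ and $\eta=\eta(V)$. Call $L\ge\sqrt v/10$ \emph{admissible} if some $L\times(v/L)$ rectangle, in any position and orientation, is crossed between its two sides of length $v/L$ with $\PP_t$-probability at least $\eta^2$. The value $L=\sqrt v/10$ is admissible, by \eqref{arms} applied to a disc.

In an $L\times w$ rectangle one can find $\lfloor L/3\rfloor$ cross-sections met by disjoint sets of at most $C(w+1)$ edges each. Its crossing probability is thus at most $\exp(-\lfloor L/3\rfloor e^{-C(w+1)})$. Consequently $v/L\ge c\log V$ for all admissible $L$.

Choose an admissible $L$ larger than half the supremum of the admissible values, together with a rectangle that witnesses it. Let $\lambda_1,\lambda_2$ be the Euclidean coordinates along its sides, divided by $L$ and $v/L$ respectively. In these \emph{normalized} coordinates the rectangle is a unit square. Let $E_V$ be the normalized disc of radius $K$. It has area $V$ and contains $(c\log V)B$.

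Suppose that $\gamma\subset y+2E_V$ has normalized diameter $K$ and that $\conv\gamma$ has normalized area at most $1/10$. Then $\gamma$ stays within normalized distance $1/(5K)$ of a segment realizing its diameter. Round the ends of this segment to a fine grid. We obtain a pair $(x,x')$, from a deterministic family of bounded size, for which the following event occurs: some open path stays within normalized distance $1/(3K)$ of $[x,x']$ and comes that close to both ends. It suffices to show that each such event has probability less than $\eta^2$.

\smallskip\noindent\emph{Case 1: $|\lambda_1(x'-x)|\ge10$.} The Euclidean length $d$ of $[x,x']$ is at least $10L$. The path lies in a strip around the line $xx'$. The part of this strip along the segment has normalized area less than $1$, so the strip has Euclidean width less than $v/d$. Since $v/L\le100L$, the path comes within Euclidean distance $L$ of $x$ and of $x'$. It therefore crosses a fixed rectangle of length $d-2L\ge8L$ and area $v$. This length is not admissible, which gives the claim.

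\smallskip\noindent\emph{Case 2: $|\lambda_1(x'-x)|<10$.} Then $|\lambda_2(x'-x)|\ge K/2$. On a subpath where $\lambda_2$ has oscillation $50$, the oscillation of $\lambda_1$ is at most $1002/K<1/50$. Apply Lemma~\ref{l:cross} to the forms $50\lambda_1$ and $\lambda_2$. Up to translations in $\LL$, a crossing of our rectangle implies $X_1$, and the present event implies $X_2$. As $\PP_t[X_1]\ge\eta^2$, we get $\PP_t[X_2]<\eta^2$.
\end{proof}

\begin{lemma}[Adapted frames are nested]\label{l:nest}
There is $C_1\ge1$ such that, for all large $V'\le V$, we have $E_{V'}\subset C_1E_V$ and $E_V\subset C_1(V/V')E_{V'}$.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $E_V$ is the unit disc and $E_{V'}$ has horizontal and vertical semi-axes $\alpha\ge\beta$. Then $\alpha\beta=V'/V\le1$, and it is enough to show that $\alpha\le C_1:=50/c_1$.

By \eqref{arms} and Lemma~\ref{l:fat}, with probability at least $1/2$ there is an open path in $7E_V$ whose horizontal and vertical oscillations both lie in $[c_1,1]$. Likewise, with probability at least $1/2$ there is one in $7E_{V'}$ with horizontal oscillation at least $c_1\alpha$ and vertical oscillation at most $\beta\le1/\alpha$. If $\alpha>C_1$, this contradicts Lemma~\ref{l:cross} for $S=C_1^{-1}([-\alpha,\alpha]\times[-1,1])$ and $K=7C_1$. Note that $S$ is a frame of large area, since it contains $C_1^{-1}E_V$.
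\end{proof}

\paragraph{End of the proof.}
Let $V_j=\exp(a^2j^2/16)$. From now on, write $E_j$ for $E_{V_j}$, and set $\eta_j=\eta(V_j)=e^{-a^2j/4}$ and $P_j=20(\eta_jE_j+B)$. We have $\eta_{j+1}V_{j+1}/V_j\le e^{-a^2j/8}$ and $B\subset Cj^{-2}E_j$. Lemma~\ref{l:nest} therefore gives
\begin{equation}\label{PE}
P_{j+1}\subset\eps_jE_j,\qquad\text{with }\eps_j=Cj^{-2}.
\end{equation}
Call $y\in\R^2$ \emph{$j$-regular} if the conclusions of Lemmas~\ref{l:fill} and~\ref{l:fat} hold at $y$ for $E_j$. Let $Z_j$ be the set of the other points. For large $j$, we have $\PP_t[y\in Z_j]\le\eta_j$.

Put $K=C_1+7$, and let $j<n$ be large. Let $\gamma\subset(K+1)E_n$ be an open path of $E_n$-diameter at least $C_1$. By Lemma~\ref{l:nest}, its $E_j$-diameter is at least $1$, and both $\gamma+P_j$ and $\gamma+P_{j+1}$ lie in $K'E_n$ for a constant $K'$. We claim that
\begin{equation}\label{loss}
\big|(\gamma+P_{j+1})\setminus(\gamma+P_j)\big|\le|Z_j\cap K'E_n|+C\eps_jV_n .
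\end{equation}

To prove this, let $U$ be the union of all open convex sets $Q\subset\gamma+P_j$ with $E_j$-diameter at most $1$ and area at least $c_1V_j$. Let $y\in\gamma+P_{j+1}$ be $j$-regular. By \eqref{PE}, the set $y+\eps_jE_j$ contains a point of $\gamma$. This point belongs to a subpath of $E_j$-diameter $1$, which lies in $y+2E_j$. By regularity, the interior of the convex hull of this subpath is one of the sets $Q$. Hence $y\in U+2\eps_jE_j$, and it remains to bound the area of $(U+2\eps_jE_j)\setminus U$.

Use coordinates in which $E_j$ is the unit disc. The inradius of a convex set is at least its area divided by its perimeter, so each $Q$ contains a disc of radius $c_1$. It thus contains a disc of radius $c_1/2$ centred at some $x\in\frac{c_1}2\Z^2$. Let $U_x\subset x+E_j$ be the union of the sets $Q$ containing this last disc. By convexity, the dilation of $U_x$ about $x$ by the factor $1+4\eps_j/c_1$ contains $U_x+2\eps_jE_j$. So $(U_x+2\eps_jE_j)\setminus U_x$ has area at most $C\eps_jV_j$. Since $E_j\subset C_1E_n$, at most $CV_n/V_j$ of the sets $U_x$ are non-empty. This proves \eqref{loss}.

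The series $\sum\eps_j$ and $\sum\eta_j$ converge. By Fubini's theorem and Markov's inequality, we can fix $j_0$ such that for every $n$, with $\PP_t$-probability at least $1/2$, the right-hand sides of \eqref{loss} for $j_0\le j<n$ add up to at most $c_1V_n/2$.

Now fix $N$ and let $n$ be large. By Lemma~\ref{l:many}, with probability close to $1$ there are $N$ edge-disjoint paths $\gamma$ as above. With probability close to $1$, all points of a fixed $1$-net of $K'E_n$, for the norm of $E_n$, are $n$-regular. In that case each of these paths satisfies $|\gamma+P_n|\ge c_1V_n$. Summing \eqref{loss}, we find that with positive probability each of the $N$ paths satisfies
\[
|\gamma+P_{j_0}|\ge c_1V_n/2 .
\]
Each of them then has at least $c_1V_n/(2|B+P_{j_0}|)$ edges. But $(K+1)E_n$ contains at most $CV_n$ edges. As $j_0$ does not depend on $N$, this is impossible for large $N$. \qed

\medskip\noindent\textbf{Remarks and comments.}

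\noindent\textbf{1.} The crossing estimates of \cite{DRT16,KT,MRV} use reflections and quarter turns. The argument above uses only translations, and it never applies the FKG inequality to $\PP_t$, for which that inequality may be false.

\noindent\textbf{2.} Reaching a contradiction by showing that paths are too long goes back to Bollob\'as and Riordan \cite{BR}.

\section{Proof of Theorem~\ref{thm:2} and Theorem~\ref{thm:1}(i)}\label{sec:thm}

Comparison with Bernoulli percolation shows that $t_c,t_c^*>-\infty$. In every configuration, a large disc contains an open or a dual-open path whose diameter is comparable to its radius. Hence $(\cE_t)$ for $(G,h)$ and $(\cE_{-t})$ for $(G^*,-h)$ cannot both hold, and $t_c+t_c^*\le0$.

Suppose first that the $F_e$ are smooth with bounded derivative. By Proposition~\ref{p:crit}, $(\cA_t)$ holds for all $t>t_c$, and similarly for the dual model. Proposition~\ref{p:geo} then gives $t_c+t_c^*\ge0$. Observe also that $(\cE_t)$ rules out $(\cA_t)$, by a union bound in which $E$ is a disc.

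In general, let $\eps>0$. By mollification, our assumptions provide smooth functions $F_e^-\le F_e\le F_e^+$ with bounded derivatives, themselves bounded uniformly in $\eps$, such that
\[
\bE\big[(F_e^+-F_e^-)(g_e)\ \big|\ g_f,\ f\ne e\big]\le\eps .
\]
Indeed, $F_e^+-F_e^-$ can be made uniformly small in the uniformly continuous case. In the monotone case it can be made small in $L^1(\R)$, and $g_e$ has a bounded conditional density.

Consider the environment built from $(1-s)F^-+sF^+$. For increasing $A$, in finite volume,
\[
\Cov_\phi(\mathbf 1_A,\omega_e)=\Var_\phi(\omega_e)\,\big(\phi[A\mid\omega_e=1]-\phi[A\mid\omega_e=0]\big).
\]
The first factor lies in $[c,1]$, and the second does not depend on $g_e$. Therefore $\partial_s\bE\phi[A]\le C\eps\,\partial_t\bE\phi[A]$. It follows that $(\cA_t)$ for $F^+$ implies $(\cA_{t+C\eps})$ for $F^-$, so that $t_c(F^-)\le t_c(F^+)+C\eps$. By monotonicity and the smooth case,
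\[
t_c+t_c^*\ge t_c(F^+)+t_c^*(F^-)=t_c(F^+)-t_c(F^-)\ge-C\eps .
\]
Thus $t_c+t_c^*=0$.

If $t>t_c$, the dual model satisfies $(\cE_{-t})$. By the Borel--Cantelli lemma, $\PP^0_t$-almost surely only finitely many dual-open circuits surround the origin. So there is an infinite open cluster, and Theorem~\ref{thm:2} is proved.

For a self-dual environment we have $t_c=t_c^*$, hence $t_c=0$. For $t>0$, finite energy turns the existence of an infinite cluster into $\phi^0_t[0\leftrightarrow\infty]>0$. For $t<0$, note that $\{0\leftrightarrow x\}\subset\cD(n,n)$ with $n=\lfloor|x|\rfloor$. Both decay statements then follow from $(\cE_t)$, the first one by Borel--Cantelli. \qed

\section{Proof of Theorem~\ref{thm:1}(ii)}\label{sec:ex}

We superpose weak fields that vary very slowly in one direction. At each scale a path can move, at negligible cost, to a lane where the field is slightly higher. When \eqref{test} fails, these gains add up to infinity.

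\paragraph{The environment.}
For $j\ge1$, let $L_j=2^{4^j}$, so that $L_{j+1}=L_j^4$. Set
\[
k_j=\min\{\kappa(L_{j+2}),4^{-j}\},\qquad2\sigma_j^2=k_j-k_{j+1}.
\]
Splitting the integral in \eqref{test} at the points $L_j$ shows that $\sum_j2^j\sqrt{k_j}=\infty$. Since $\sqrt{k_j}\le\sqrt2\sum_{i\ge j}\sigma_i$, we obtain
\begin{equation}\label{sig}
\sum_j2^j\sigma_j=\infty,\qquad\text{while}\qquad\sum_j\sigma_j<\infty .
\end{equation}
Let $g_j$ be independent centred stationary Gaussian fields on $(\frac12\Z)^2$ with covariances
\[
\sigma_j^2\Big(1-\frac{|x_1|}{4L_j^4}\Big)_+\Big(1-\frac{|x_2|}{L_j^2}\Big)_+ .
\]
Let $g_j'$ be further independent copies, turned by $\pi/2$, and let $g=\sum_j(g_j+g_j')$. If $j$ is the least index with $L_{j+2}\ge|x|$, then
\[
0\le\Cov(g(0),g(x))\le k_j\le\min\{\kappa(|x|),\,C/\log(2+|x|)\}.
\]
Let $F$ be smooth, odd and non-decreasing, with $F=M$ on $[1,\infty)$. Set $h=F(g)$ at the midpoints of the edges. This is a $\kappa$-environment with all the symmetries of $\Z^2$. It is self-dual under the translation by $(\frac12,\frac12)$.

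\paragraph{No percolation.}
If $\PP^1_t[0\leftrightarrow\infty]>0$, then by self-duality both $(G,h)$ and $(G^*,-h)$ satisfy $(\cA_t)$. The covariance of $g$ is $O(1/\log r)$, so Proposition~\ref{p:geo} gives $t\ge0$.

\paragraph{No exponential decay.}
Let $t>-M$. The homogeneous free model at parameter $t+M$ has a unique infinite cluster, of density $\theta>0$. Fix a power of two $m$. By FKG, there is $w\ge m$ such that the free homogeneous measure on $wB$ connects $0$ to $(m,0)$ with probability at least $\theta^2/2$. Fix $j_0$ with $L_{j_0}\ge w$. Let $n\ge j_0$ and $N=L_{n+1}$.

We define functions $y_n,y_{n-1},\dots,y_{j_0}$ on $[0,N)$, in this order. For $x\in[0,N)$, let $x^j$ be the largest multiple of $L_j^4$ not exceeding $x$. Let $y_j(x)$ be the smallest $y\in\{2iL_j^2:0\le i<L_j\}$ that maximizes
\begin{equation}\label{cand}
g_j\Big(x^j,\ y+\sum_{j<i\le n}y_i(x)\Big).
\end{equation}
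Put $Y=\sum_{j=j_0}^ny_j$, extended by $0$ outside $[0,N)$. The function $y_j$ takes values in $[0,2L_j^3]$ and jumps only at multiples of $L_j^4$. So the total variation of $Y$ is at most $8N/L_{j_0}\le8N/m$.

Fix an integer $x\in[0,N)$ and $u\in(\frac12\Z)^2\cap wB$, and let $z=(x,Y(x))+u$. For $j_0\le j\le n$, condition on all the fields other than $g_j$. The $L_j$ candidates in \eqref{cand} are then independent with variance $\sigma_j^2$. Their maximum $M_j$ satisfies $\bE(\sigma_j\sqrt{\log L_j}-M_j)_+\le C\sigma_j$.

Condition also on the candidates. This determines $z$, which differs from the chosen point by at most $2L_j^4$ horizontally and $2L_j$ vertically. So $g_j(z)$ has correlation $r\ge1/4$ with the chosen candidate and none with the others. It therefore equals $rM_j$ plus a centred Gaussian of variance at most $\sigma_j^2$. Hence
\[
\bE\Big(\tfrac14\sigma_j\sqrt{\log L_j}-g_j(z)\Big)_+\le C\sigma_j .
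\]
The remaining fields are independent of $z$ and contribute at most $2\sum_j\sigma_j$ in $L^1$. Since $\sqrt{\log L_j}=2^j\sqrt{\log2}$, \eqref{sig} shows that $\bP[g(z)<1]\to0$ as $n\to\infty$, uniformly in $x$ and $u$.

For $0\le i<N/m$, let $z_i=(im,Y(im))$. With probability tending to $1$, we have $h=M$ on $z_i+wB$. In that case $\phi^0_t[z_i\leftrightarrow z_i+(m,0)]\ge\theta^2/2$. In every case, two vertices at distance $d$ are connected with probability at least $e^{-Cd}$. Join $0$ to $(N,0)$ by these horizontal links and by vertical links along the jumps of $Y$. The FKG inequality for $\phi^0_t$ gives
\[
\limsup_{n\to\infty}\frac1N\,\bE\Big[-\log\phi^0_t[0\leftrightarrow(N,0)]\Big]\le\frac{\log(2/\theta^2)+8C}m .
\]
As $m$ is arbitrary, $\frac1N\log\phi^0_t[0\leftrightarrow(N,0)]$ tends to $0$ in $L^1$ along $N=L_{n+1}$. It thus tends to $0$ almost surely along a subsequence. \qed

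\medskip\noindent\textbf{Remarks and comments.}

\noindent\textbf{1.} Theorem~\ref{thm:1}(ii) shows that sharpness can be lost when \eqref{test} fails. We do not know whether the percolation threshold itself can then move away from the self-dual point in an ergodic Gaussian environment.

\noindent\textbf{2.} Monotonicity in the weights is used throughout, so our arguments say nothing about $q<1$. See \cite{BFO} for bounds on the critical point in that range.

\end{document}
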